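\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Ra}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{A short proof of the eigenvalue asymptotics for slowly varying
perturbations of a periodic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A slowly varying analytic well creates eigenvalues in the gaps of a
one-dimensional periodic Schr\"odinger operator. M.~Marx showed that they
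depend on the position of the well through an exponentially small cosine.
We give a short proof of this result, with no Stokes lines and no
continuation principles. It uses one integral equation and the evaluation of
Wronskians at five points. We also compute the next term, which corrects the
remainder estimate in the original statement.
\end{abstract}

\section{Introduction}
Let $V$ be a real $1$-periodic potential and $W$ a real analytic function
that decays at infinity. This paper deals with the operator
\begin{equation}
H_{\ph,\eps}=H_0+W(\eps x+\ph),\qquad H_0=-\frac{d^2}{dx^2}+V(x),
\end{equation}
on $L^2(\R)$, for real $\ph$ and small $\eps>0$. Its spectrum in a gap of
$H_0$ is discrete and $\eps$-periodic in $\ph$. The main theorem of Marx
\cite{M} says that the eigenvalues stay close to Bohr--Sommerfeld levels, and
gives the amplitude and the phase of their oscillation in $\ph$. Our aim is
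to prove it by elementary means.

\subsection{Perturbations of periodic operators}
The operator models an electron bound to an extended impurity in a crystal;
the oscillation measures how the impurity feels the lattice. Adiabatic
expansions for such equations go back to Buslaev \cite{Bu}. Trace
asymptotics are known in every dimension \cite{Di}, but they do not detect
exponentially small effects.

The proof in \cite{M}, the only one we know of, rests on the complex WKB
method of Fedotov and Klopp \cite{FK1,FK2}. This method is surveyed in
\cite{Fe} and applied to resonances in \cite{KM}. In \cite{M} one describes
the Stokes lines, builds a canonical line across the strip of analyticity,
and invokes the existence theorem for canonical domains. The asymptotics are
then carried around the branch points by three continuation principles, and
brought in from infinity along chains of canonical domains. None of these
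steps is needed here. Apart from textbook analysis, we use only the facts of
Floquet theory listed in section~\ref{floquet}.

\subsection{Main steps of the study}
As in \cite{M}, the eigenvalues are the zeros of the Wronskian $d$ of two
Jost solutions, and we expand $d$ in a Fourier series in $\ph$. Put
$\xi=\eps x+\ph$. The points $\xi$ at which $E-W(\xi)$ belongs to the
spectrum of $H_0$ form a cross. A Jost solution that comes from infinity
along a horizontal line has simple asymptotics as long as it has not met the
cross. Two observations make this information sufficient.
\begin{itemize}
\item A line passing \emph{above} the cross never meets it. On that line $d$
is a single exponential, up to a factor $1+O(\eps)$. This gives the first
harmonic of $d$, which is the tunneling term, and bounds all higher ones.
\item The mean value of $d$ can be found in a small square around the center
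of the cross. A Jost solution is known at two points of the square. Its
coefficients in a local basis are periodic, and two points suffice to
determine them to leading order.
\end{itemize}

Several ideas are borrowed. The consistency condition, the use of periodic
Wronskians and, in an equivalent form, the normalization of the Bloch
solutions come from \cite{FK1}. Moving a phase into a complex region where
the equation is hyperbolic is familiar from quasi-periodic operators
\cite{SS}. Avoiding turning points by means of reality is Zwaan's device
\cite{Zw}. On half-strips our integral equation is of Levinson's type
\cite{Le}. On the square we integrate positive and negative Fourier modes
from opposite vertices, as is done in the splitting of separatrices
\cite{BFGS}. Finally, a reduction to the harmonics $0,\pm1$ appears in the
recent work \cite{KO} on a difference operator, where the mean value is
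computed with canonical domains.

\section{The main results}
\subsection{The potentials $V$ and $W$}
\begin{description}
\item[$(H_V)$] $V\in L^2_{\rm loc}$ is real and $1$-periodic, and all the
gaps of $H_0$ are open.
\item[$(H_W)$] $W$ is analytic for $|\I\xi|\le Y$ and real on $\R$, and
$|W(\xi)|\le C(1+|\xi|)^{-s}$ in this strip for some $s>1$.
\end{description}
The bands of $H_0$ are $[E_1,E_2],[E_3,E_4],\dots$, and $(-\infty,E_1)$
counts as a gap. By Cauchy's estimates, $W'$ and $W''$ obey the same kind of
bound as $W$ in every narrower strip.

\subsection{The interval $J$}
We work in the configuration described in \cite[\S2.2--2.4]{M}.
\begin{description}
\item[$(H_J)$] $J$ is a compact interval of positive length in a gap $G$.
A band $B$ has ends $E_r\in\partial G$ and $E_i$. The point $0$ is a
non-degenerate extremum of $W$. For each $E\in J$,
\[
\{\xi:\ |\I\xi|\le Y,\ E-W(\xi)\in\operatorname{spec}H_0\}
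=[\ph_r^-,\ph_r^+]\cup\sigma .
\]
Here $\ph_r^-<0<\ph_r^+$, and $\sigma$ is a smooth curve through $0$,
parametrized by $\I\xi$, that runs from $\overline{\ph_i}$ to $\ph_i$, with
$0<\I\ph_i<Y$. The function $E-W$ sends $\ph_r^\pm$ to $E_r$, the ends of
$\sigma$ to $E_i$, and the rest of this \emph{cross} into the interior of
$B$.
\end{description}
We write $\sigma_+$ for the upper half of $\sigma$, and $G'$ for the gap
adjacent to $E_i$.

\subsection{Phases and action}
Let $\nu=\pm1$ be the Floquet multiplier of $H_0$ at $E_r$. For $\E\in B$,
write the multipliers as $\nu e^{\pm ik(\E)}$ with $0\le k\le\pi$, so that
$k(E_r)=0$ and $k(E_i)=\pi$. This convention treats all bands, and both
minima and maxima of $W$, at once. On the cross put
$\kappa(\xi)=k(E-W(\xi))$. Define real functions on $J$ by
\begin{gather}
\Phi_L=\int_{\ph_r^-}^0\kappa\,d\xi,\qquad
\Phi_R=\int_{\ph_r^+}^0\kappa\,d\xi,\qquad \Phi=\Phi_L-\Phi_R,\\
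\Phi_d-iS=\Phi_L+\Phi_R+2\int_{\sigma_+}(\kappa-\pi)\,d\xi,
\qquad t=e^{-S/\eps}.\label{defS}
\end{gather}
Then $\Phi$, $\Phi_d$, $S$ and $t$ are the two phases, the action and the
tunneling coefficient of \cite{M}.

\begin{lem}\label{phases}
The functions $\Phi_L,\Phi_R,\Phi_d,S$ extend analytically near $J$. On $J$
we have $\Phi'\ne0$, $S'\ne0$ and $0<S<2\pi\I\ph_i$.
\end{lem}
The proof is in section~\ref{floquet}.

\subsection{The main result}
\begin{thm}\label{main}
Assume $(H_V)$, $(H_W)$ and $(H_J)$. There are a complex neighborhood $\V$ of
$J$, a compact interval $J'\subset\V$ containing $J$ in its interior, and a
real constant $\rho$, such that the following holds for small $\eps>0$.
\begin{itemize}
\item There are functions $\widetilde\Phi,\widetilde\Phi_d,m$ of $(E,\eps)$,
analytic in $E\in\V$ and real for real $E$, such that, uniformly on $\V$,
\[
\widetilde\Phi=\Phi+O(\eps^2),\qquad
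\widetilde\Phi_d=\Phi_d+O(\eps^2),\qquad m=1+O(\eps).
\]
\item Define the finitely many levels $E^{(l)}\in J'$ by
$\widetilde\Phi(E^{(l)},\eps)=\eps(l\pi+\pi/2)$, $l\in\Z$. For every
$\ph\in\R$, each level gives an eigenvalue $E_l(\ph,\eps)$ of
$H_{\ph,\eps}$, and the spectrum in $J$ consists of those $E_l$ that lie in
$J$.
\item Put $\vartheta=(\widetilde\Phi_d+2\pi\ph)/\eps+\rho$. Uniformly in $l$
and $\ph$,
\begin{gather}
E_l(\ph,\eps)=E^{(l)}+\eps(-1)^{l+1}\frac{t}{\Phi'}
\bigl[m\cos\vartheta+t\,r\bigr],\label{formula}\\
r=\frac{(-1)^l}{\Phi'}\,\cos\vartheta\,
\bigl(S'\cos\vartheta+\Phi_d'\sin\vartheta\bigr)+O(\eps),\label{rem}
\end{gather}
where all functions of the energy are taken at $E^{(l)}$.
\end{itemize}
\end{thm}

\subsection{Remarks}
In particular the bracket in \eqref{formula} is $\cos\vartheta+O(\eps)$. The
proof in \cite[\S8.5.3]{M} ends with this formula, with $o(1)$ in place of
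$O(\eps)$ and with $o(\eps)$ in the phases. So Theorem~\ref{main} contains
the result proved there.

The statement of \cite[Theorem 1]{M} (we refer to the arXiv version) says
more: it has $m=1$ and an exponentially small $r$. In that form it is false.
Proposition~\ref{sharp} shows that $r$ is never uniformly exponentially
small, and that $m$ cannot in general be replaced by $1$ at exponential
accuracy. The interval $J'$ is only there because an eigenvalue may oscillate
across an end of $J$.

Throughout, $\V$ is convex, symmetric about $\R$ and independent of $\eps$;
we shrink it finitely many times. Positive constants are denoted by $c$ and
$C$. We put $f^*(z)=\overline{f(\bar z)}$, conjugating all complex variables,
and $[u,v]=\det(u,v)$ for $u,v\in\C^2$.

\section{The periodic operator}
\subsection{The quasi-momentum}\label{floquet}
For $u=(\psi,\psi')$, the equation $H_0\psi=\E\psi$ reads
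\begin{equation}\label{frozen}
u'=A(x,\E)u,\qquad A=\begin{pmatrix}0&1\\ V(x)-\E&0\end{pmatrix}.
\end{equation}
We use the following standard facts \cite{BES}. The monodromy matrix $M(\E)$
is entire, real on $\R$, and has determinant $1$. The spectrum of $H_0$ is
the set of $\E\in\C$ with $\tr M\in[-2,2]$, and the band edges are the points
with $\tr M=\pm2$. Since the gaps are open, $(\tr M)'\ne0$ on each closed
band.

Thus $k$, which solves $\tr M=2\nu\cos k$, continues along every path that
avoids the edges, and $\I k\ne0$ off the spectrum. It has square root branch
points at $E_r$ and $E_i$, and $k'\ne0$ inside $B$. It is single valued, with
$k^*=k$, on the simply connected domain
$\C_B=(\C\setminus\R)\cup\operatorname{int}B$.

Let $\HH^\pm$ be the half-plane, upper or lower, in which $\pm\I k>0$. For a
function on $\C_B$, a superscript $\pm$ denotes its boundary value on a gap
from $\HH^\pm$. By continuity at the two edges,
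\begin{equation}\label{kgap}
k^\pm\in i\R\ \text{ on }G,\qquad k^++k^-=2\pi\ \text{ on }G'.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{phases}]
Only one arc of $(E-W)^{-1}(B)$ leaves an end $\xi_0$ of the cross, so
$W'(\xi_0)\neq0$. Hence $\xi_0$ is analytic in $E$, and locally
$\kappa-\kappa(\xi_0)$ is $\sqrt{\xi-\xi_0}$ times an analytic function of
$(\xi,E)$. The integrals are therefore analytic in $E$, and differentiating
them produces no boundary terms. As $\kappa$ is real on the cross,
\begin{gather*}
S=2\int_{\sigma_+}(\pi-\kappa)\,d\I\xi,\qquad
S'=-2\int_{\sigma_+}k'(E-W)\,d\I\xi,\\
\Phi'=\int_{\ph_r^-}^{\ph_r^+}k'(E-W)\,d\xi .
\end{gather*}
It remains to recall that $0<\kappa<\pi$ and that $k'$ has a fixed sign.
\end{proof}

\subsection{Normalized Bloch factors}
Away from the edges, let $q(\E)$ be a local analytic solution of
$\tr M=2\nu\cos q$. A \emph{factor of exponent $q$} is a nonvanishing vector
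$p(x,\E)$, analytic in $\E$, such that $p(x+1,\E)=\nu p(x,\E)$ and $e^{iqx}p$
solves \eqref{frozen}. The eigenvalues of $M$ are simple, so factors exist
locally and are unique up to a scalar function of $\E$. If $\tilde p$ has
exponent $-q$, then $[p,\tilde p]$ is nonzero and independent of $x$. We call
$p$ \emph{normalized} if
\begin{equation}\label{norm}
\int_0^1[\partial_\E p,\tilde p]\,dx=0 .
\end{equation}
This does not depend on the choice of $\tilde p$.

For a multiple $a(\E)p$, condition \eqref{norm} is a regular first order
linear equation for $a$. So normalized factors exist, are unique up to a
constant, and continue along every path that avoids the edges. On $G$, for
imaginary $q$, they can be chosen real. If $p$ and $\tilde p$ are both
normalized, then $[p,\tilde p]$ is constant in $\E$. If $p$ is normalized, so
are $p^*$ and $e^{2\pi ix}p$, whose exponents are $-q^*$ and $q-2\pi$.

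From now on, $p$ is a normalized factor of exponent $-k$ on $\C_B$ such that
$p^+$ is real on $G$. We put $\tilde p=p^*$ and $D=[p,\tilde p]$. This
constant is nonzero, and it is purely imaginary because $D^*=-D$.

\begin{lem}\label{edges}
On $G$, the vector $p^-$ is purely imaginary. There is a constant $\rho\in\R$
such that $[p^+,p^-]=De^{-i\rho}e^{2\pi ix}$ on $G'$.
\end{lem}
\begin{proof}
On both gaps $p^-=\overline{\tilde p^+}$. On $G$, the factor $\tilde p^+$ is
a constant multiple of a real one, and the constant is imaginary since
$[p^+,\tilde p^+]=D$. On $G'$, the normalized factors $p^-$ and
$e^{2\pi ix}\tilde p^+$ have the same exponent by \eqref{kgap}. They also
have the same length, so their ratio is a constant $e^{-i\rho}$.
\end{proof}

Let $P$ be the matrix with columns $p,\tilde p$, and let
$\Gamma=P^{-1}\partial_\E P$. Then $\Gamma$ is $1$-periodic in $x$, and
\eqref{norm} says that $\Gamma_{11}$ has mean zero. With
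$\Lambda=\diag(-ik,ik)$ we have $\partial_xP=AP-P\Lambda$, hence
\[
\partial_x\Gamma=\Lambda\Gamma-\Gamma\Lambda
+P^{-1}(\partial_\E A)P-\partial_\E\Lambda .
\]
Since $\partial_\E A$ is constant, the right side is absolutely continuous in
$x$. So the Fourier coefficients of $\Gamma$ are $O((1+n^2)^{-1})$, locally
uniformly in $\E$. By Cauchy's estimates the same holds for
$\partial_\E\Gamma$.

\section{WKB solutions on half-strips and on a square}
We now study the system
\begin{equation}\label{system}
u'=A\bigl(x,E-W(\xi)\bigr)u,\qquad \xi=\eps x+\ph,\quad x\in\R .
\end{equation}
A solution is \emph{consistent} if it is analytic in $(\ph,E)$, for $\ph$ in
a horizontal strip, and if $u(x+1,\ph)=\nu u(x,\ph+\eps)$. The Wronskian
$[u,v]$ of two consistent solutions is $\eps$-periodic in $\ph$. It is
independent of $x$, so \emph{it can be evaluated at any point $\xi$ with
$\I\xi=\I\ph$}.

Let $\Omega$ be a convex domain whose closure lies in $\{|\I\xi|<Y\}$.
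Suppose that $E-W(\xi)$ keeps a positive distance from the edges for
$\xi\in\Omega$ and $E$ in a bounded convex open set. Evaluate an analytic
continuation of $(k,P)$ at $\E=E-W(\xi)$, and write $\kappa(\xi)$,
$p(x,\xi)$, $\Gamma(x,\xi)$ for the resulting functions. Let $\Theta$ be
analytic in $(\xi,E)$ with $\partial_\xi\Theta=\kappa$.

\begin{prop}\label{wkb}
Suppose that, for some $\delta>0$, one of the following holds.
\begin{itemize}
\item[(a)] $\Omega$ is a horizontal half-strip. Either it extends to the left
and $\I\kappa\ge\delta$, or it extends to the right and $\I\kappa\le-\delta$.
\item[(b)] $\Omega=\{|\Ra\xi|+|\I\xi|<3\eta\}$, and on this square
$2\delta\le\Ra\kappa\le\pi-2\delta$ and $|\I\kappa|\le\delta$.
\end{itemize}
Then, for small $\eps$, there is a consistent solution, defined for
$\I\ph\in\I\Omega$, such that
\begin{equation}\label{asym}
u=e^{-i\Theta(\xi)/\eps}\bigl(p(x,\xi)+O(\eps)\bigr)
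\end{equation}
uniformly in $x$, $E$ and $\xi\in\Omega$. In case (a), the remainder tends to
$0$ as $|\Ra\xi|\to\infty$.
\end{prop}

\begin{proof}
\emph{Reduction.} Let $\chi(x,\xi)$ be the periodic function of $x$, with
mean zero, such that $\partial_x\chi=W'\Gamma_{11}$. Put
\[
u=e^{-i\Theta/\eps+\eps\chi}\,P\,y(x,\xi),
\]
with $y=(y_1,y_2)$ $1$-periodic in $x$. Since
$\partial_\xi P=-W'P\Gamma$, the system \eqref{system} becomes
\begin{equation}\label{reduced}
\begin{gathered}
(\partial_x+\eps\partial_\xi)y=\diag(0,2i\kappa)\,y+\eps Qy,\\
Q=W'\Gamma-(W'\Gamma_{11}+\eps\partial_\xi\chi)\,\mathrm{Id}.
\end{gathered}
\end{equation}
The $n$-th Fourier coefficient of $Q$ is bounded by
$C(1+n^2)^{-1}(1+|\xi|)^{-s}$. For the entry $Q_{11}=-\eps\partial_\xi\chi$
the bound has an additional factor $\eps$.

Write $y_j=\sum_n y_{j,n}(\xi)e^{2\pi inx}$, $\omega_{1,n}=2\pi n$ and
$\omega_{2,n}=2\pi n-2\kappa$. Then \eqref{reduced} reads
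$\eps y_{j,n}'+i\omega_{j,n}y_{j,n}=\eps(Qy)_{j,n}$. It is enough to solve
$y=y^0+Ky$, where $y^0=(1,0)$ and
\begin{equation}\label{K}
(Ky)_{j,n}(\xi)=\int_{\xi_n}^{\xi}
\exp\Bigl(-\frac i\eps\int_\zeta^\xi\omega_{j,n}\Bigr)(Qy)_{j,n}(\zeta)\,d\zeta .
\end{equation}
The paths are straight. In case (a) they are horizontal and $\xi_n$ is the
infinite end of $\Omega$. In case (b) we take $\xi_n=3i\eta$ for $n\ge1$ and
$\xi_n=-3i\eta$ for $n\le0$.

\emph{The kernel.} The exponential in \eqref{K} has modulus at most $1$ for
$j=1$, and at most $e^{-\delta|\xi-\zeta|/\eps}$ for $j=2$. To see this, let
$v$ be the unit direction of the path. We need $\I(\omega_{1,n}v)\le0$ and
$\I(\omega_{2,n}v)\le-\delta$. In case (a) this is immediate. In case (b),
$|\I v|\ge1/\sqrt2\ge|\Ra v|$, and $\Ra\omega_{j,n}\cdot\I v\le0$ by the
choice of $\xi_n$. Moreover $|\Ra\omega_{2,n}|\ge4\delta$ and
$|\I\omega_{2,n}|\le2\delta$. Both inequalities follow.

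\emph{Solution.} Take coefficients that are bounded and analytic in
$(\xi,E)$, with the norms $\|y_j\|=\sum_n\sup|y_{j,n}|$. Since $s>1$, the
bounds on $Q$ and on the kernel give
\[
\|(Ky)_1\|\le C\bigl(\eps\|y_1\|+\|y_2\|\bigr),\qquad
\|(Ky)_2\|\le C\eps\bigl(\|y_1\|+\|y_2\|\bigr).
\]
Hence $K=O(1)$, $K^2=O(\eps)$ and $Ky^0=O(\eps)$. The Neumann series
converges, and $y=y^0+O(\eps)$. The equations for the modes and Cauchy's
estimates show that $\sum|ny_{j,n}|$ converges locally uniformly, so $y$ is a
$C^1$ solution of \eqref{reduced}. In case (a), \eqref{K} also gives
$y-y^0=O(|\xi|^{1-s})$ at infinity, and $\chi\to0$ there.

For fixed $\ph$, this defines $u$ on the interval of those $x$ for which
$\xi\in\Omega$. The linear system extends it to all $x\in\R$, and the
extension is analytic in the parameters. It is consistent by uniqueness for
the Cauchy problem.
\end{proof}

\section{Consistent Jost solutions}
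\subsection{Two branches above the real axis}
Let $E\in J$. The slit strip $\Pi=\{0<\I\xi<Y\}\setminus\sigma_+$ is simply
connected, and $E-W$ maps it into the resolvent set of $H_0$. The functions
$\kappa=k(E-W)$ and $p(x,E-W)$ are analytic near the cross deprived of its
ends. Continue them to $\Pi$, starting either from the left of $\sigma_+$ or
from its right. Call the results $(\kappa_L,p_L)$ and $(\kappa_R,p_R)$, and
put
\[
\Theta_L=\int_{\ph_r^-}^\xi\kappa_L=\Phi_L+\int_0^\xi\kappa_L,\qquad
\Theta_R=\int_{\ph_r^+}^\xi\kappa_R=\Phi_R+\int_0^\xi\kappa_R .
\]

\begin{lem}\label{branches}
On $\Pi$ we have $\I\kappa_L>0>\I\kappa_R$ and
\begin{equation}\label{LR}
\Theta_L+\Theta_R=\Phi_d-iS+2\pi\xi,\qquad
[p_L,p_R]=De^{-i\rho}e^{2\pi ix}.
\end{equation}
The vectors
\[
F_L=e^{-i\Theta_L/\eps}p_L,\qquad F_R=-D^{-1}e^{-i\Theta_R/\eps}p_R
\]
are real for $\xi<\ph_r^-$ and for $\xi>\ph_r^+$ respectively.
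\end{lem}
\begin{proof}
On the real segment, $\kappa'>0$ near $\ph_r^-$ and $\kappa'<0$ near
$\ph_r^+$. This gives the signs of $\I\kappa_L$ and $\I\kappa_R$ just above
these places, and neither function vanishes on $\Pi$.

Consequently, near the cross and above $\R$, the map $E-W$ sends the left
side of $\sigma_+$ into $\HH^+$ and the right side into $\HH^-$. It is
conformal at the ends of the cross. So, on turning around an end, the left
branch reaches the adjacent gap as $(k^+,p^+)$ and the right branch reaches
it as $(k^-,p^-)$.

At $\ph_r^\pm$ this gap is $G$. Then \eqref{kgap} and Lemma~\ref{edges} give
the reality of $F_L$ and $F_R$. At $\ph_i$ the gap is $G'$. The same two
statements give $\kappa_L+\kappa_R=2\pi$ and the value of $[p_L,p_R]$ on an
arc, hence on $\Pi$. Finally, by \eqref{defS}, the first identity of
\eqref{LR} holds in the limit $\xi\to\ph_i$, and therefore everywhere.
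\end{proof}

These functions are analytic in $E$, so \eqref{LR} persists for complex $E$
near $J$.

\subsection{Construction of the Jost solutions}
Fix $Y_1,Y_2$ with $\max_J\I\ph_i<Y_1<Y_2<Y$. We have $0<\kappa(0)<\pi$ on
the compact set $J$. So we can fix $\delta$, $\eta$ and $\V$ so small that
condition (b) of Proposition~\ref{wkb} holds for $\kappa=k(E-W)$. Near $0$,
the curve $\sigma$ is the non-real branch of $W^{-1}(\R)$, which is tangent
to $i\R$. Taking $\eta$ smaller, we may assume that $3\eta<\min_J\I\ph_i$ and
that
\[
\xi_L=-\eta+i\eta,\qquad \xi_R=\eta+i\eta
\]
lie to the left and to the right of $\sigma_+$. Then
$(\kappa_L,p_L)=(\kappa,p)$ at $\xi_L$, and $(\kappa_R,p_R)=(\kappa,p)$ at
$\xi_R$.

\begin{prop}\label{jost}
For $|\I\ph|<Y_2$ and $E\in\V$ there are nonzero consistent solutions
$f_L=f_L^*$ and $f_R=f_R^*$, which tend to $0$ as $x\to-\infty$ and as
$x\to+\infty$ respectively, such that
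\begin{align}
f_L&=e^{-i\Theta_L/\eps}\bigl(p_L+O(\eps)\bigr)
&&\text{at }\xi=iY_1\text{ and }\xi=\xi_L,\label{fL}\\
f_R&=-D^{-1}e^{-i\Theta_R/\eps}\bigl(p_R+O(\eps)\bigr)
&&\text{at }\xi=iY_1\text{ and }\xi=\xi_R.\label{fR}
\end{align}
\end{prop}
\begin{proof}
For large $X$, the left branch extends to $\{\Ra\xi<-X,\ |\I\xi|<Y_2\}$ and
satisfies (a) there, because $E-W$ is close to $J$. Let $f_L$ be the solution
given by Proposition~\ref{wkb}. As $x\to-\infty$ we have
$f_L=F_L+o(|F_L|)$ and $F_L\to0$.

This behavior determines $f_L$, since two solutions that tend to $0$ at
$-\infty$ have zero Wronskian. As $F_L^*=F_L$, it follows that $f_L^*=f_L$.

The horizontal half-lines going left from $iY_1$ and from $\xi_L$ lie in
$\Pi$ for all $E\in J$. By compactness, each has a thin half-strip around it
on which (a) holds for $E\in\V$. Proposition~\ref{wkb} gives a solution there
with the same behavior at $-\infty$. This solution is $f_L$, which proves
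\eqref{fL}. The construction of $f_R$ is the same, with half-strips extending
to the right.
\end{proof}

\section{The Wronskian. Equation for the eigenvalues}
Put $d(\ph,E)=[f_L,f_R]$, so that $d^*=d$. Let $\ph$ and $E\in G$ be real.
The Jost solutions decay exponentially, and an eigenfunction belongs to
$H^2(\R)$, so it tends to $0$ at $\pm\infty$ together with its derivative.
Hence $E$ is an eigenvalue if and only if $d(\ph,E)=0$. By Weyl's theorem
there is no other spectrum in $G$.

\subsection{Asymptotic expansion of $d$}
\begin{prop}\label{wronskian}
There are analytic functions $g_0,g_1=1+O(\eps)$ on $\V$, independent of
$\ph$, such that for $\ph\in\R$ and $E\in\V$
\begin{equation}\label{d}
d=g_0e^{-i\Phi/\eps}+g_0^*e^{i\Phi/\eps}
-t\bigl(g_1e^{-i\theta}+g_1^*e^{i\theta}\bigr)+O(|t|^2e^{-c/\eps}),
\end{equation}
where $\theta=(\Phi_d+2\pi\ph)/\eps+\rho$.
\end{prop}

\begin{proof}
If $h=\sum h_ne^{2\pi in\ph/\eps}$ is analytic in a strip containing the line
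$\I\ph=b$, then
\begin{equation}\label{fourier}
|h_n|\le e^{2\pi nb/\eps}\sup_{\I\ph=b}|h| .
\end{equation}

\emph{The nonzero harmonics.} Let $\I\ph=Y_1$ and evaluate $d$ at $\xi=iY_1$.
By \eqref{fL}, \eqref{fR} and \eqref{LR},
\[
d=-t\,e^{-i\Phi_d/\eps-i\rho}\,e^{-2\pi i\ph/\eps}\bigl(1+O(\eps)\bigr).
\]
Hence $d_{-1}=-g_1te^{-i\Phi_d/\eps-i\rho}$ with $g_1=1+O(\eps)$, and
\eqref{fourier} gives
\[
|d_{-n}|\le C|d_{-1}|e^{-2\pi(n-1)Y_1/\eps},\qquad n\ge2 .
\]
Also $d_n=d_{-n}^*$. By Lemma~\ref{phases} we may assume that on $\V$
\begin{equation}\label{smallV}
|\I\Phi_d|+c<\Ra S<2\pi Y_1-|\I\Phi_d|-c .
\end{equation}
The harmonics with $|n|\ge2$ then add up to $O(|t|^2e^{-c/\eps})$ for real
$\ph$.

\emph{The mean value.} Let $U$ be the solution given by Proposition~\ref{wkb}
on the square, with $\Theta=\int_0^\xi\kappa$. There
$U^*=e^{i\Theta/\eps}(\tilde p+O(\eps))$, so $[U,U^*]=D+O(\eps)$ for
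$|\I\ph|<3\eta$. Since the Jost solutions are real,
\[
f_j=a_jU+a_j^*U^*,\qquad a_j=\frac{[f_j,U^*]}{[U,U^*]},\qquad j=L,R .
\]
The function $h=e^{i\Phi_L/\eps}a_L-1$ is analytic and $\eps$-periodic in
this strip. Evaluation at $\xi_L$ gives
\[
h=O(\eps)\quad\text{for }\I\ph=\eta .
\]
At $\overline{\xi_L}$, reality and \eqref{fL} give
$f_L=O(|e^{i(\Phi_L+\Theta)/\eps}|)$. Condition (b) implies
$-\I\Theta(\overline{\xi_L})\le(\pi-\delta)\eta$, and we may assume
$|\I\Phi_L|\le\delta\eta/2$ on $\V$. Hence
\[
h=O\bigl(e^{(2\pi-\delta)\eta/\eps}\bigr)\quad\text{for }\I\ph=-\eta .
\]
Apply \eqref{fourier} with $b=\eta$ for $n\le0$, and with $b=-\eta$ for
$n\ge1$. We get $\sum|h_n|=O(\eps)+O(e^{-\delta\eta/\eps})$. The same
argument applies to $-De^{i\Phi_R/\eps}a_R-1$, with the points $\xi_R$ and
$\overline{\xi_R}$. Thus, for real $\ph$,
\[
a_L=e^{-i\Phi_L/\eps}\bigl(1+O(\eps)\bigr),\qquad
a_R=-D^{-1}e^{-i\Phi_R/\eps}\bigl(1+O(\eps)\bigr).
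\]
Now $d=w+w^*$, where $w=a_La_R^*[U,U^*]$. Since $\overline D=-D$, we have
$w=e^{-i\Phi/\eps}(1+O(\eps))$. Let $g_0$ be the mean of $e^{i\Phi/\eps}w$
over a real period. Then $d_0=g_0e^{-i\Phi/\eps}+g_0^*e^{i\Phi/\eps}$.
\end{proof}

\subsection{Localization of the eigenvalues}
We now prove Theorem~\ref{main}. Write $g_j=e^{\lambda_j-i\mu_j}$, where
$\lambda_j,\mu_j=O(\eps)$ are analytic on $\V$ and real for real $E$. Define
\[
\widetilde\Phi=\Phi+\eps\mu_0,\qquad \widetilde\Phi_d=\Phi_d+\eps\mu_1,\qquad
m=e^{\lambda_1-\lambda_0}\,\Phi'/\widetilde\Phi' .
\]
After shrinking $\V$, Cauchy's estimates show that the first two derivatives
of $\lambda_j$ and $\mu_j$ are $O(\eps)$. This proves the first assertion,
and $|\widetilde\Phi'|\ge c$. Fix $J'\subset\V\cap G$ as in the theorem. By
\eqref{d}, the equation $d=0$ becomes
\begin{equation}\label{quant}
\cos(\widetilde\Phi/\eps)
=e^{\lambda_1-\lambda_0}\,t\cos\vartheta+O(|t|^2e^{-c/\eps}).
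\end{equation}
The right side is analytic and, by \eqref{smallV}, exponentially small on
$\V$. So its derivative is exponentially small near $J'$.

Near a level, use the real variable
$z=(\widetilde\Phi(E)-\widetilde\Phi(E^{(l)}))/\eps$. Every solution of
\eqref{quant} in $J$ lies in one of the windows $|z|\le1$. In such a window
the left side is $(-1)^{l+1}\sin z$. The difference of the two sides is thus
strictly monotone and changes sign, so the window contains exactly one
eigenvalue $E_l$. This proves the second assertion.

In the window, $E-E^{(l)}=O(\eps)$ and $t(E)$ is comparable with
$t_l=t(E^{(l)})$. Equation \eqref{quant} reads
\[
\sin z=T(z)+O(t_l^2e^{-c/\eps}),\qquad
T=(-1)^{l+1}e^{\lambda_1-\lambda_0}\,t\cos\vartheta ,
\]
and $T$, $dT/dz$, $d^2T/dz^2$ are $O(t_l)$. We obtain in turn $z=O(t_l)$,
then $z=T(0)+O(t_l^2)$, and then
\[
z=T(0)+T(0)\frac{dT}{dz}(0)+O(t_l^2e^{-c/\eps}).
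\]
Here
\[
\frac{dT}{dz}(0)=(-1)^l\frac{t_l}{\Phi'}
\bigl(S'\cos\vartheta+\Phi_d'\sin\vartheta+O(\eps)\bigr).
\]
Since $E_l-E^{(l)}=\eps z/\widetilde\Phi'+O(\eps^2z^2)$, formulas
\eqref{formula} and \eqref{rem} follow. Theorem~\ref{main} is proved. \qed

\section{Application: the size of the remainder}
This section is not needed for Theorem~\ref{main}. It shows that our two
changes to the formula stated in \cite{M} are necessary.

\begin{prop}\label{sharp}
The following holds for any choice of $\rho$ and of phases
$\widetilde\Phi=\Phi+o(\eps)$, $\widetilde\Phi_d=\Phi_d+o(\eps)$.
\begin{itemize}
\item[(i)] Formula \eqref{formula} never holds with $r=O(e^{-c/\eps})$
uniformly in $\ph$.
\item[(ii)] For $W=-1/(1+\xi^2)$ there is an interval $J$ satisfying $(H_J)$
on which the bracket in \eqref{formula} cannot be replaced by
$\cos\vartheta+O(e^{-c/\eps})$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of (i)]
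Another choice of phases moves the levels by $o(\eps)$. They then label the
same eigenvalues, and $t$ changes by a factor $1+o(1)$. If $r$ were
exponentially small, the second Fourier coefficient of $\ph\mapsto E_l$ would
be $O(\eps t^2e^{-c/\eps})$. By \eqref{rem} its modulus is
$\eps t^2(|S'+i\Phi_d'|+O(\eps))/(4\Phi'^2)$, and $S'\ne0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose the replacement is possible. Averaging in $\ph$ shows that the levels
agree with ours up to exponentially small errors. Comparing the products of
the harmonics $1$ and $-1$ of $E_l$ then gives $m(E^{(l)})=1+O(e^{-c/\eps})$.
We show that, on the contrary, $(m-1)/\eps$ has a nonzero limit.

Take $B=[E_1,E_2]$ and $E=E_1-1+h$, so that $E-W=E_1+h-\xi^2/(1+\xi^2)$. Fix
$0<Y_1<Y<1$ such that $E_1+b^2/(1-b^2)\in(E_2,E_3)$ for $b=Y_1$ and $b=Y$.
Then $(H_J)$ holds on every compact interval of small $h>0$.

\emph{The next order in Proposition~\ref{wkb}(a).} By \eqref{K},
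$y_{2,n}/\eps\to W'\Gamma_{21,n}/(i\omega_{2,n})$ as $\eps\to0$. Insert this
in the equations for the $y_{1,n}$. Dominated convergence, with the
Riemann--Lebesgue lemma for $n\ne0$, gives
\[
y_1=1+\eps\int_{\mp\infty}^\xi W'^2\beta(E-W)\,d\zeta+o(\eps),\qquad
\beta=\sum_n\frac{\Gamma_{12,-n}\Gamma_{21,n}}{2i(\pi n-k)} .
\]
Let $\ell$ be a horizontal line that $E-W$ maps into the resolvent set. On
$\ell$, the matrices $P$ attached to $f_L$ and $f_R$ differ by an exchange of
columns, up to constants and factors $e^{\pm2\pi ix}$. Since $\tr\Gamma=0$,
the exchange reverses the signs of both $\chi$ and $\beta$. So $d$ is its
leading term times $1+\eps I_\ell+o(\eps)$, where
\[
I_\ell=\int_\ell W'^2\beta(E-W)\,d\xi
\]
and $\beta$ is taken on the branch $\I k>0$.

The line $\ell_1=\R+iY_1$ gives $(g_1-1)/\eps\to I_{\ell_1}$, which stays
bounded as $h\to0$. For $\I E>0$ we may take $\ell=\R$. The first term of
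\eqref{d} then dominates exponentially, so $(g_0-1)/\eps\to I_\R$. Since
$\I W\le0$ in the second and fourth quadrants, we can rotate $\R$ to
$\ell_0=e^{-i\pi/4}\R$. The integral $I_{\ell_0}$ is analytic near $J$. By
Vitali's theorem, uniformly on $J$,
\[
(m-1)/\eps\longrightarrow\Ra(I_{\ell_1}-I_{\ell_0}).
\]

\emph{The limit $h\to0$.} Near $E_1$ we use $k$ as a coordinate. The
eigenvector $(M_{12},e^{ik}-M_{11})$ of $M$ gives a factor $v(x,k)$ of
exponent $k$, analytic at $k=0$. It satisfies
$[v(x,-k),v(x,k)]=2iM_{12}\sin k$, and $M_{12}(E_1)\ne0$ because $E_1$ lies
below the Dirichlet spectrum on $[0,1]$.

Multiplying the columns of $P$ by functions of $\E$ does not change $\beta$,
so we may compute it with the columns $v(x,-k)$, $v(x,k)$. Then $\Gamma_{12}$
and $\Gamma_{21}$ both equal $-(k'/2k)(1+O(k))$, uniformly in $x$. By
Parseval's identity the term $n=0$ dominates in $\beta$. Hence
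$\beta(\E)\sim C_0(E_1-\E)^{-5/2}$ as $\E\to E_1$, with $C_0>0$.

On $\ell_0$ we have $|E_1-E+W|\ge c(h+\min(|\xi|^2,1))$. Substituting
$\xi=\sqrt h\,\zeta$ and using dominated convergence, we get
\[
hI_{\ell_0}\longrightarrow
4C_0\int_{\ell_0}\frac{\zeta^2\,d\zeta}{(\zeta^2-1)^{5/2}}=-\frac{8C_0}3 ;
\]
a primitive of the integrand is $-\frac13\zeta^3(\zeta^2-1)^{-3/2}$. So the
limit of $(m-1)/\eps$ is positive for small $h$.
\end{proof}

\end{document}
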